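\documentclass{amsart}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\operatorname{Re}}

\title[Temperedness in the product case: A short proof]{Temperedness of locally symmetric spaces:\\ A short proof in the product case}
\author{Claude}
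\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a discrete subgroup of a product $G$ of two rank one groups.
Weich and Wolf bounded the joint spectrum of $\G\bs G/K$ by the growth of $\G$ along each factor and deduced a temperedness criterion for $L^2(\G\bs G)$.
We obtain both results from the Schur test, with a Poincar\'e series as the weight.
\end{abstract}

\maketitle

\section{Introduction}

On a hyperbolic surface $\G\bs\mathbb H$, slow growth of $\G$ keeps the Laplace spectrum away from zero.
If $\delta_\G$ is the abscissa of convergence of $\sum_{\g\in\G}e^{-sd(\g o,o)}$, then
\[
\inf\sigma(\Delta)\geq \tfrac14-\max\left(0,\delta_\G-\tfrac12\right)^2 .
\]
This is one half of the formula of Elstrodt \cite{Els} and Patterson \cite{Pat76}, which was carried over to all dimensions by Sullivan \cite{Sul87} and to all spaces of rank one by Corlette \cite{Cor90}.

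In higher rank one studies the joint spectrum $\widetilde\sigma(\G\bs G/K)\subseteq\mf a_\C^\ast$ of all invariant differential operators, and one asks when $L^2(\G\bs G)$ is tempered (see Section~\ref{sec:prelim} for the notation).
Edwards and Oh \cite{EO23} answered this question for Zariski dense Borel Anosov subgroups.
Weich and Wolf \cite{WW24} then treated all torsion-free discrete subgroups of a product of two rank one groups.
The purpose of this article is to give a short proof of their result \cite[Thm.~4.9 and Cor.~4.10]{WW24}.
Torsion plays no role in it.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $G=G_1\times G_2$ with $G_1,G_2$ of real rank one and let $\G\leq G$ be discrete. Put
\begin{equation}\label{eq:delta}
\delta_1\coloneqq\sup_{R>0}\,\inf\Big\{s\in\R\colon \sum_{\g\in\G,\ \|\mu_+(\g_2)\|\leq R}e^{-s\|\mu_+(\g_1)\|}<\infty\Big\},
\end{equation}
define $\delta_2$ by exchanging the factors, and let $\nu_i\coloneqq\max(0,\delta_i-\|\rho_i\|)$.
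Then the Laplacian $\Delta_i$ of the $i$-th factor has spectrum in $[\|\rho_i\|^2-\nu_i^2,\infty[$ on $L^2(\G\bs G/K)$, and
\[
\widetilde\sigma(\G\bs G/K)\subseteq\{\lambda\in\mf a_\C^\ast\mid \|\Re\lambda_i\|\leq\nu_i\text{ for }i=1,2\}.
\]
\end{theorem*}

\begin{corollary*}[Corollary~\ref{cor:tempered}]
The representation $L^2(\G\bs G)$ is tempered whenever $\delta_i\leq\|\rho_i\|$ for $i=1,2$.
\end{corollary*}

The idea is as follows.
The distance from the origin dominates every Busemann function that vanishes there, and at each point it agrees with one of them.
Hence $e^{-sd(o,\cdot)}$ satisfies a mean value inequality whose constant is exactly a spherical function.
This inequality survives a sharp cutoff in the second factor and summation over $\G$, and the resulting series converges for $s>\delta_1$ by \eqref{eq:delta}.
The Cauchy--Schwarz inequality, with this series as a weight, then gives
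\begin{equation}\label{eq:key}
|\langle\pi(h)f,f'\rangle|\leq\phi_{\nu_1}(h_1)\,\phi_{\nu_2}(h_2)\,\|f\|\,\|f'\|,
\qquad h\in G,\quad f,f'\in L^2(\G\bs G/K),
\end{equation}
where $\pi$ denotes right translation.
The theorem follows from \eqref{eq:key} near $h=e$, and the corollary follows from \eqref{eq:key} near infinity.

Let us compare this with the earlier proofs.
In \cite{WW24} the resolvent kernel of $\Delta_i$ is averaged over $\G$, estimated by the Green function bounds of Anker and Ji \cite{AJ99}, and inserted into Stone's formula.
Temperedness is then derived from the direct integral decomposition of $L^2(\G\bs G)$.
Lutsko, Weich, and Wolf \cite{LWW24} later found sharp bounds on $\widetilde\sigma$ for every semisimple $G$ in terms of Quint's growth indicator function $\psi_\G$, with the product case as one of their examples.
They estimate matrix coefficients of compactly supported functions, make the estimates uniform by a theorem of Cowling \cite{Cow23}, and return to the spectrum through the direct integral and asymptotics of spherical functions.
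Benoist and Liang \cite{BL25} extended the coefficient estimates to all closed subgroups, using volume bounds in Bruhat coordinates.
These two papers prove much more than the theorem above.
For that theorem, however, none of the tools just listed is needed.
Our proof uses only the integral formula and the eigenvalue of $\phi_\lambda$, and the corollary uses in addition that $\phi_0\in L^{2+\eps}(G)$.

The general principle behind the argument is old.
Bounding an operator by means of a positive supersolution is known as the Schur test or as Barta's inequality \cite{Bar37}, and positivity is the theme of \cite{Sul87}.
The principle has been combined with Poincar\'e series and averages over large spheres in work on critical exponents and amenability \cite{RT13,CDS18,CDST}.
For the relation between $\delta_\G$ and matrix coefficients in rank one see Shalom \cite{Sha00}.
Our observation is that the mean value inequality holds with the exact constant on spheres of every radius and can be cut off in the other factor at no cost, so that this principle gives the full result of \cite{WW24}.

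\subsection*{Outline of the article}
Section~\ref{sec:prelim} contains the definitions and the standard facts that we use.
The whole proof is in Sections~\ref{sec:means} and~\ref{sec:product}.
In Section~\ref{sec:growth}, which is not needed for the main theorem, we show that the same argument reproves the implication ``$\psi_\G\leq\rho\Rightarrow L^2(\G\bs G)$ is tempered'' of \cite{LWW24} in arbitrary rank.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}
All groups $G,G_1,G_2$ are connected non-compact semisimple Lie groups with finite center.
Fix an Iwasawa decomposition $G=KAN$, with positive chamber $\mf a_+$, Weyl group $W$, and half sum of positive roots $\rho$.
The measure $dk$ on $K$ has mass one.
The Iwasawa projection $H(g)\in\mf a$ and the Cartan projection $\mu_+(g)\in\ov{\mf a_+}$ are determined by $g\in Ke^{H(g)}N$ and $g\in Ke^{\mu_+(g)}K$.
We give $X=G/K$ the metric coming from the Killing form, put $o=eK$, and abbreviate
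\[
|g|\coloneqq\|\mu_+(g)\|=d(go,o).
\]
Thus $|g\inv|=|g|$ and $|gh|\leq|g|+|h|$. For $g\in G$ and $a\in A$ one has
\begin{equation}\label{eq:iwasawa}
H(ga)=H(g)+\log a,\qquad \|H(g)\|\leq|g|.
\end{equation}
The identity holds because $A$ normalizes $N$.
For the inequality, note that the $N$-orbits meet the flats $nAo$ orthogonally.
So the map $nao\mapsto\log a$ is $1$-Lipschitz, and it sends $g\inv o$ to $-H(g)$.

\subsection{Spherical functions}
For $\lambda\in\mf a_\C^\ast$ let $\chi_\lambda$ be the corresponding character of the algebra $\mathbb D(G/K)$ of invariant differential operators.
The spherical function
\begin{equation}\label{eq:spherical}
\phi_\lambda(h)=\int_Ke^{-(\lambda+\rho)H(h\inv k)}\,dk
\end{equation}
is smooth and bi-$K$-invariant, and $\phi_\lambda(e)=1$.
It is an eigenfunction of the positive Laplacian with eigenvalue $\chi_\lambda(\Delta)=\langle\rho,\rho\rangle-\langle\lambda,\lambda\rangle$, and $\phi_\lambda(h\inv)=\phi_{-\lambda}(h)$ (see \cite[Ch.~IV]{Hel84}).

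In rank one we identify $\mf a$ and $\mf a^\ast$ isometrically with $\R$ so that $\mf a_+=\,]0,\infty[$.
Then $\rho=\|\rho\|$ and $\mu_+(h)=|h|$, and $\phi_\lambda(h)$ depends only on $|h|$.

\subsection{The joint spectrum}\label{sec:spectrum}
Let $\G\leq G$ be discrete and let $\pi$ be the representation of $G$ on $L^2(\G\bs G)$ by right translation.
Functions on $\G\bs X$ are regarded as right $K$-invariant functions on $\G\bs G$.
As in \cite{WW24}, each $D\in\mathbb D(G/K)$ acts on $L^2(\G\bs X)$ with domain $\{f\in L^2\mid Df\in L^2\}$, and
\[
\widetilde\sigma(\G\bs X)=\{\lambda\in\mf a_\C^\ast\mid\chi_\lambda(D)\in\sigma(D)\text{ for all }D\in\mathbb D(G/K)\}.
\]
One can also define $\widetilde\sigma$ by joint approximate eigenvectors or as the support of the spherical Plancherel measure of $L^2(\G\bs G)$.
We only use that $\lambda\in\widetilde\sigma$ implies $\chi_\lambda(D)\in\sigma(D)$, which is immediate from each of these definitions.

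Let $G=G_1\times G_2$ and let $(Y_j)$ be an orthonormal basis of $\mf p_1$, where $\mf g_1=\mf k_1\oplus\mf p_1$ is the Cartan decomposition.
The Laplacian of the first factor is $\Delta_1=-\sum_jY_j^2$.
We recall why \emph{$\Delta_1$ is self-adjoint and the $K$-invariant smooth vectors of $\pi$ form a core}.
On $K$-invariant functions $-\Delta_1$ is the Casimir operator of $\mf g_1$, which commutes with $\pi$.
Take an approximate identity $\eta_n\in C_c^\infty(G)$ invariant under conjugation by $K$.
For $f$ in the domain, the $K$-invariant smooth vectors $\pi(\eta_n)f$ then tend to $f$ in the graph norm.
Since $\Delta_1$ is symmetric on smooth vectors, it is symmetric on its domain.
Being the adjoint of its own restriction to $C_c^\infty$, it is self-adjoint.
The same holds for $\Delta_2$.

\subsection{Temperedness}
A unitary representation of $G$ is \emph{tempered} if for each $\eps>0$ the matrix coefficients of the vectors in some dense subspace lie in $L^{2+\eps}(G)$.
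This is equivalent to weak containment in $L^2(G)$ \cite{CHH88}.
Harish-Chandra's estimate $\phi_0(e^Y)\leq C(1+\|Y\|)^de^{-\rho(Y)}$ for $Y\in\ov{\mf a_+}$ (see \cite[Prop.~7.15]{Kna86}) and integration in polar coordinates give
\begin{equation}\label{eq:HC}
\phi_0\in L^{2+\eps}(G)\qquad\text{for all }\eps>0.
\end{equation}

\section{The spectrum for quotients of products of rank one spaces}

\subsection{Spherical means on a locally symmetric space}\label{sec:means}
For $h\in G$ and a function $f$ on $\G\bs X$ consider the spherical mean
\[
M_hf(x)\coloneqq\int_Kf(xkh)\,dk,\qquad x\in\G\bs G.
\]
It is again a function on $\G\bs X$.
If $f,f'$ are Borel functions on $\G\bs X$ that are both non-negative or both square integrable, invariance of the measure on $\G\bs G$ gives
\begin{equation}\label{eq:adjoint}
\int f'\,M_hf=\int f'(x)f(xh)\,dx=\int f\,M_{h\inv}f'.
\end{equation}
In particular $\langle M_hf,f'\rangle=\langle\pi(h)f,f'\rangle$ on $L^2(\G\bs X)$, so \eqref{eq:key} is a bound for the operator norm $\|M_h\|$ on this space.
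We will obtain it from the following form of the Schur test.

\begin{lemma}\label{la:schur}
Let $w\colon\G\bs X\to[0,\infty[$ be a Borel function with $M_hw\leq cw$ and $M_{h\inv}w\leq cw$, where $c>0$.
Then $\|M_hf\|\leq c\|f\|$ for every $f\in L^2(\G\bs X)$ that vanishes on $\{w=0\}$.
\end{lemma}

\begin{proof}
Write $|f|^2=wq$ with $q\geq0$.
By the Cauchy--Schwarz inequality on $K$ we have $|M_hf|^2\leq M_hw\cdot M_hq\leq c\,w\,M_hq$.
Hence, by \eqref{eq:adjoint},
\[
\|M_hf\|^2\leq c\int w\,M_hq=c\int q\,M_{h\inv}w\leq c^2\int qw=c^2\|f\|^2.\qedhere
\]
\end{proof}

The weight $w$ will come from the next lemma.

\begin{lemma}\label{la:mean}
Let $G$ be of rank one and $s\geq0$. Then for all $g,h\in G$
\[
\int_Ke^{-s|gkh|}\,dk\leq\phi_{s-\rho}(h)\,e^{-s|g|}.
\]
\end{lemma}

\begin{proof}
Both sides are bi-$K$-invariant in $g$, so we may assume $g=a\inv$ with $a\in A$ and $\log a=|g|$.
By \eqref{eq:iwasawa},
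\[
|gkh|=|h\inv k\inv a|\geq H(h\inv k\inv a)=H(h\inv k\inv)+|g|.
\]
Multiply by $-s$, exponentiate, and integrate over $K$ using \eqref{eq:spherical}.
\end{proof}

\subsection{Product of rank one spaces}\label{sec:product}
Now let $G=G_1\times G_2$ with both factors of rank one, let $\G\leq G$ be discrete, and let $\nu_i=\max(0,\delta_i-\rho_i)$ with $\delta_i$ as in \eqref{eq:delta}.
These numbers are finite.
Indeed, by discreteness and a comparison of volumes there are $O_R(e^{2\rho_1T})$ elements $\g\in\G$ with $|\g_1|\leq T$ and $|\g_2|\leq R$, and likewise with the factors exchanged.

\begin{proposition}\label{prop:key}
For all $h=(h_1,h_2)\in G$ we have $\|M_h\|\leq\phi_{\nu_1}(h_1)\phi_{\nu_2}(h_2)$. In other words, \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
The two factors commute, so $M_h=M_{(h_1,e)}M_{(e,h_2)}$.
By symmetry it suffices to treat $h=(h_1,e)$.
For $s>\rho_1+\nu_1$ and $R>0$ put
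\[
u(g)\coloneqq e^{-s|g_1|}\,\mathbf 1_{\{|g_2|\leq R\}},\qquad
w(\G g)\coloneqq\sum_{\g\in\G}u(\g g).
\]
Both functions are right $K$-invariant. Since $s>\delta_1$, the triangle inequality gives
\[
w(\G g)\leq e^{s|g_1|}\sum_{\g\in\G,\ |\g_2|\leq R+|g_2|}e^{-s|\g_1|}<\infty.
\]
Let $c\coloneqq\phi_{s-\rho_1}(h_1)=\phi_{s-\rho_1}(h_1\inv)$.
Replacing $g$ by $gkh^{\pm1}$ does not change $|g_2|$.
So Lemma~\ref{la:mean} for $G_1$ shows that $\int_Ku(gkh^{\pm1})\,dk\leq c\,u(g)$ for all $g\in G$.
All terms are non-negative, so summing over $\G$ yields $M_{h^{\pm1}}w\leq cw$.

Given $f\in C_c(\G\bs X)$, choose $R$ so large that $w>0$ on the support of $f$.
Then $\|M_hf\|\leq c\|f\|$ by Lemma~\ref{la:schur}.
As $c$ does not depend on $R$, density gives $\|M_h\|\leq\phi_{s-\rho_1}(h_1)$.
Finally let $s\to\rho_1+\nu_1$.
\end{proof}

For $h=e$ and $f=f'$ the inequality \eqref{eq:key} is an equality. We can therefore compare second derivatives there.

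\begin{theorem}\label{thm:main}
For $i=1,2$ we have $\sigma(\Delta_i)\subseteq[\rho_i^2-\nu_i^2,\infty[$.
Every $\lambda\in\mf a_\C^\ast$ with $\chi_\lambda(\Delta_i)\in\sigma(\Delta_i)$, and in particular every $\lambda\in\widetilde\sigma(\G\bs X)$, satisfies $|\Re\lambda_i|\leq\nu_i$.
\end{theorem}

\begin{proof}
We may take $i=1$.
Let $f$ be a $K$-invariant smooth vector of norm one.
By Proposition~\ref{prop:key} the smooth function
\[
F(h_1)\coloneqq\phi_{\nu_1}(h_1)-\Re\langle\pi(h_1,e)f,f\rangle
\]
is non-negative on $G_1$, and $F(e)=0$.
So $e$ is a minimum of $F$, and
\[
0\leq\sum_jY_j^2F(e)=-(\rho_1^2-\nu_1^2)+\langle\Delta_1f,f\rangle.
\]
The $K$-invariant smooth vectors form a core for $\Delta_1$ (Section~\ref{sec:spectrum}), so the first claim follows.
If $\chi_\lambda(\Delta_1)=\rho_1^2-\lambda_1^2$ lies in $\sigma(\Delta_1)$, then $\lambda_1^2$ is real and at most $\nu_1^2$.
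This means $\lambda_1\in i\R\cup[-\nu_1,\nu_1]$.
\end{proof}

\begin{corollary}\label{cor:tempered}
The representation $L^2(\G\bs G)$ is tempered whenever $\delta_i\leq\rho_i$ for $i=1,2$.
\end{corollary}

\begin{proof}
Here $\nu_1=\nu_2=0$, so Proposition~\ref{prop:key} says that $\|M_h\|\leq\phi_0(h_1)\phi_0(h_2)=\phi_0(h)$.
As in \cite{WW24}, dominate $f,f'\in C_c(\G\bs G)$ by $F(x)=\max_{k\in K}|f(xk)|$ and $F'(x)=\max_{k\in K}|f'(xk)|$, which lie in $C_c(\G\bs X)$.
Then
\[
|\langle\pi(h)f,f'\rangle|\leq\langle\pi(h)F,F'\rangle\leq\phi_0(h)\,\|F\|\,\|F'\|,
\]
and the right hand side lies in $L^{2+\eps}(G)$ by \eqref{eq:HC}.
\end{proof}

\begin{remark}
The bounds for $M_{(h_1,e)}$ and $\Delta_1$ do not use that $G_2$ has rank one.
The results of this subsection therefore hold for any finite number of rank one factors, where $\delta_i$ is defined by bounding all components of $\g$ except the $i$-th.
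\end{remark}

\subsection{Growth indicator function}\label{sec:growth}
Finally let $G$ be of arbitrary rank and $\G\leq G$ discrete.
Quint's growth indicator function \cite{Qui02} is positively homogeneous of degree one.
On unit vectors $Y\in\ov{\mf a_+}$ it is given by
\[
\psi_\G(Y)=\inf_{\mc C\ni Y}\,\inf\Big\{t\in\R\colon\sum_{\g\in\G,\ \mu_+(\g)\in\mc C}e^{-t|\g|}<\infty\Big\},
\]
where $\mc C$ runs over open cones.
The next statement was proved in \cite{WW24} for products of two rank one groups, and in general, together with its converse, in \cite[Cor.~1.2]{LWW24}.
To reprove it we replace the inequality in \eqref{eq:iwasawa} by Kostant's convexity theorem \cite{Kos73}, which says that $H(gK)$ is the convex hull of $W\mu_+(g)$.

\begin{proposition}
If $\psi_\G\leq\rho$ on $\ov{\mf a_+}$, then $\|M_h\|\leq\phi_0(h)$ for all $h\in G$, and $L^2(\G\bs G)$ is tempered.
\end{proposition}

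\begin{proof}
Put $\ell(g)\coloneqq\rho(\mu_+(g))$.
The opposition involution fixes $\rho$, so $\ell(g\inv)=\ell(g)$.
Kostant's theorem gives $\ell(g)=\max_{k\in K}\rho(H(gk))$.
It follows that $\ell$ is subadditive, because $H(ghk)=H(gk')+H(hk)$ for $hk\in k'AN$.
Let $\eps>0$ and $u\coloneqq e^{-(1+\eps)\ell}$.
The proof of Lemma~\ref{la:mean}, with $a=e^{\mu_+(g\inv)}$ and with $\ell$ and $\rho\circ H$ in place of $|\cdot|$ and $H$, shows that
\[
\int_Ku(gkh)\,dk\leq\phi_{\eps\rho}(h)\,u(g).
\]

Next we check that $\sum_{\g\in\G}u(\g)<\infty$, by the usual covering argument (cf.\ \cite{Qui02} and \cite[Lemma~2.1]{WZ23}).
For a unit vector $Y\in\ov{\mf a_+}$ we have $\rho(Y)>0$, so there is $t$ with $\psi_\G(Y)<t<(1+\eps)\rho(Y)$.
For a small open cone $\mc C\ni Y$ the series $\sum_{\mu_+(\g)\in\mc C}e^{-t|\g|}$ converges and dominates $\sum_{\mu_+(\g)\in\mc C}u(\g)$.
Finitely many such cones cover $\ov{\mf a_+}\setminus\{0\}$, and $\G\cap K$ is finite.

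Thus $w(\G g)\coloneqq\sum_{\g\in\G}u(\g g)$ is positive and, by subadditivity of $\ell$, finite.
Lemma~\ref{la:schur} gives $\|M_h\|\leq\max(\phi_{\eps\rho}(h),\phi_{\eps\rho}(h\inv))$, which tends to $\phi_0(h)$ as $\eps\to0$.
Temperedness follows as in the proof of Corollary~\ref{cor:tempered}.
\end{proof}

\begin{thebibliography}{CDST18}

\bibitem[AJ99]{AJ99}
J.-P. Anker and L. Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces}, Geom. Funct. Anal. \textbf{9} (1999), 1035--1091.

\bibitem[Bar37]{Bar37}
J. Barta, \emph{Sur la vibration fondamentale d'une membrane}, C. R. Acad. Sci. Paris \textbf{204} (1937), 472--473.

\bibitem[BL25]{BL25}
Y. Benoist and S. Liang, \emph{On the rate of exponential decay of coefficients on homogeneous spaces}, arXiv:2507.02469.

\bibitem[CDS18]{CDS18}
R. Coulon, F. Dal'Bo, and A. Sambusetti, \emph{Growth gap in hyperbolic groups and amenability}, Geom. Funct. Anal. \textbf{28} (2018), 1260--1320.

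\bibitem[CDST18]{CDST}
R. Coulon, R. Dougall, B. Schapira, and S. Tapie, \emph{Twisted Patterson--Sullivan measures and applications to amenability and coverings}, arXiv:1809.10881.

\bibitem[CHH88]{CHH88}
M. Cowling, U. Haagerup, and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[Cor90]{Cor90}
K. Corlette, \emph{Hausdorff dimensions of limit sets I}, Invent. Math. \textbf{102} (1990), 521--541.

\bibitem[Cow23]{Cow23}
M. Cowling, \emph{Decay estimates for matrix coefficients of unitary representations of semisimple Lie groups}, J. Funct. Anal. \textbf{285} (2023).

\bibitem[Els73]{Els}
J. Elstrodt, \emph{Die Resolvente zum Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene I--III}, Math. Ann. \textbf{203} (1973); Math. Z. \textbf{132} (1973); Math. Ann. \textbf{208} (1974).

\bibitem[EO23]{EO23}
S. Edwards and H. Oh, \emph{Temperedness of $L^2(\Gamma\backslash G)$ and positive eigenfunctions in higher rank}, Commun. Amer. Math. Soc. \textbf{3} (2023); arXiv:2202.06203.

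\bibitem[Hel84]{Hel84}
S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[Kna86]{Kna86}
A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem[Kos73]{Kos73}
B. Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

\bibitem[LWW24]{LWW24}
C. Lutsko, T. Weich, and L. L. Wolf, \emph{Polyhedral bounds on the joint spectrum and temperedness of locally symmetric spaces}, arXiv:2402.02530.

\bibitem[Pat76]{Pat76}
S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem[Qui02]{Qui02}
J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. \textbf{77} (2002), 563--608.

\bibitem[RT13]{RT13}
T. Roblin and S. Tapie, \emph{Exposants critiques et moyennabilit\'e}, G\'eom\'etrie ergodique, Monogr. Enseign. Math., vol.~43, 2013, pp.~61--92.

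\bibitem[Sha00]{Sha00}
Y. Shalom, \emph{Rigidity, unitary representations of semisimple groups, and fundamental groups of manifolds with rank one transformation group}, Ann. of Math. (2) \textbf{152} (2000), 113--182.

\bibitem[Sul87]{Sul87}
D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

\bibitem[WW24]{WW24}
T. Weich and L. L. Wolf, \emph{Temperedness of locally symmetric spaces: The product case}, Geom. Dedicata \textbf{218} (2024), Paper No.~76. Statement numbers refer to arXiv:2304.09573.

\bibitem[WZ23]{WZ23}
L. L. Wolf and H.-W. Zhang, \emph{$L^2$-spectrum, growth indicator function and critical exponent on locally symmetric spaces}, arXiv:2311.11770.

\end{thebibliography}

\end{document}
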